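\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\whom}{\textsc{WHom}$(H)$}
\newcommand{\is}{\textsc{Independent Set}}
\newcommand{\opt}{\operatorname{opt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{An elementary proof of the dichotomy for\\ weighted homomorphisms in string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dichotomy of Okrasa and Rz\k{a}\.zewski for weighted homomorphisms from $n$-vertex string graphs to a fixed graph $H$. It says that time $2^{O(n^{2/3}\log n)}$ suffices when any two vertices of $H$ have at most one common neighbor, and that for all other targets the problem is NP-complete and a $2^{o(n)}$-time algorithm would refute the ETH, already for segment graphs.

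The original algorithm calls the string separator theorem, which is proved with multicommodity flows and metric embeddings. We use breadth-first search and a parity count over the faces of a triangulation instead. The original lower bound treats seven forbidden subgraphs with three different constructions. We use one reduction, without gadgets, for all targets.

As a byproduct, every string graph has a balanced separator made of $O(\sqrt n)$ stars.
\end{abstract}

\section{Introduction}

Many NP-hard problems can be solved in subexponential time on planar graphs, because these graphs have balanced separators of size $O(\sqrt n)$~\cite{LT}. \emph{String graphs}, the intersection graphs of curves in the plane, include all cliques and bicliques, so only the sparse ones can be expected to have small separators. Fox and Pach~\cite{FP11} found a way around this for \is: branching disposes of vertices of large degree, and separators deal with what is left. Bonnet and Rz\k{a}\.zewski~\cite{BR} applied this scheme to further problems, and Okrasa and Rz\k{a}\.zewski~\cite{OR} determined its reach within the following family.

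\paragraph{Weighted homomorphisms.}
Fix a graph $H$, in which loops are allowed. In the problem \whom{} we are given a graph $G$, a threshold $k$, and weights $w(v,a)$ and $w(e,f)$ for all $v\in V(G)$, $a\in V(H)$, $e\in E(G)$, and $f\in E(H)$. We must decide whether some homomorphism $h\colon G\to H$ satisfies
\[
 w(h):=\sum_{v\in V(G)}w(v,h(v))+\sum_{uv\in E(G)}w\bigl(uv,h(u)h(v)\bigr)\geq k .
\]
Weights are real numbers or $-\infty$, and additions and comparisons of weights count as single steps. In statements about NP, finite weights are rationals written in binary.

\begin{theorem}[Okrasa and Rz\k{a}\.zewski~\cite{OR}]\label{thm:main}
For every fixed graph $H$ the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item If any two distinct vertices of $H$ have at most one common neighbor, then \whom{} on $n$-vertex string graphs has an algorithm with running time $2^{O(n^{2/3}\log n)}$.
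\item If not, then \whom{} on intersection graphs of segments is NP-complete, and a $2^{o(n)}$-time algorithm for it would refute the Exponential Time Hypothesis (ETH).
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} using only textbook facts about plane graphs and the hardness of \is{} in general graphs.

The proof of (b) in~\cite{OR} describes the hard targets by seven induced subgraphs. One is handled by a chain of three reductions ending in \textsc{Max Cut}, another by a gadget reduction to \textsc{Odd Cycle Transversal}, and the rest by an edge-weighted biclique. It is also remarked there that edge weights can replace the gadgets. We take the biclique from~\cite{OR} and show that one choice of weights, involving a single edge of $H$, works for all targets at once. The gadget reductions also establish the hardness of those two unweighted problems. This is not part of Theorem~\ref{thm:main}, and we do not reprove it.

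Refutations of the ETH were announced in October 2026, see the discussion in~\cite{After}. We make no use of them. Our reduction is unconditional and only doubles the number of vertices, so it transfers whatever lower bound holds for \is.

\paragraph{Separators.}
In the proof of (a) in~\cite{OR}, the difficult step is a citation: string graphs with $m$ edges have balanced separators of size $O(\sqrt m)$. Fox and Pach~\cite{FP10} conjectured this bound, and Matou\v{s}ek~\cite{Mat} proved it up to a logarithmic factor. The proof by Lee~\cite{Lee}, on which~\cite{OR} relies, turned out to contain an error, and the theorem was recently established by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW}. The arguments in~\cite{Mat,Lee,DRSW} all go through multicommodity flows, duality, and embeddings into the line. Filtser, Karol, Le, and Lehner~\cite{FKLL} avoid flows by maintaining an intricate induced minor model. They obtain separators made of $O(\sqrt{n\log n})$ stars in every class that excludes an induced minor.

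We show that for string graphs one can simply follow Lipton and Tarjan~\cite{LT}: delete some breadth-first layers, and cut what remains along a few paths to the root. This approach was known to work when each curve has few crossings~\cite{DJMNW}, and neighborhoods of shortest paths were known to separate unit disk graphs~\cite{HHZ}. For arbitrary strings the obstacle is that the paths cross each other in an uncontrolled way. Lemma~\ref{lem:paths}, our main new step, removes it by counting crossings modulo~2. The idea of coning off a triangulation and summing over its faces comes from Gromov's proof of the topological overlap theorem~\cite{Gro}, see also~\cite{Yeh}. The branching in our algorithm is a streamlined form of that in~\cite{FP11,BR,GORSSS,OR}.

\paragraph{Representation and robust algorithms.}
Curves appear only in the analysis, and the algorithm receives just the graph. On any input it either gives the correct answer or detects that the input is not a string graph. The hard instances come with an explicit representation by horizontal and vertical segments.

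\section{Weighted homomorphism problem}

This section contains the whole proof of Theorem~\ref{thm:main}. We write $N[X]$ for the set consisting of $X$ and all its neighbors, and we identify paths and components with their vertex sets. Vertices of $H$ are called \emph{colors}, and $|H|$ is their number.

A set of vertices of an $n$-vertex graph $G$ is \emph{large} if it has more than $n/2$ elements. A set $X$ is a \emph{balanced separator} if $G-X$ has no large component. Any two large sets intersect. Hence $G-X$ has at most one large component, and for $X\subseteq Y$, a large component of $G-Y$ lies inside that of $G-X$.

\subsection{Separators}

Let $W$ be a closed polygonal curve, possibly self-intersecting, and let $x$ be a point not on $W$. By $\omega(W,x)\in\mathbb Z_2$ we denote the winding number of $W$ around $x$ modulo~2, that is, the parity of the number of times $W$ crosses a generic ray from $x$. It does not depend on the ray, and it stays the same when $x$ moves without touching $W$. If $W$ is simple, then $\omega(W,x)=1$ exactly when $x$ is inside $W$.

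\begin{lemma}\label{lem:paths}
Let $G$ be a connected string graph with a root vertex $\rho$. For each vertex $v$, fix a path $P_v$ from $\rho$ to $v$. Then $N[P_{v_1}\cup P_{v_2}\cup P_{v_3}]$ is a balanced separator for some, not necessarily distinct, vertices $v_1,v_2,v_3$.
\end{lemma}

\begin{proof}
We may assume that the curves are polygonal. Indeed, thicken them to connected open sets without creating new intersections, mark a common point for each intersecting pair, and in each set draw a polygonal curve through the points marked for it. The union of the curves is then a plane graph, whose vertices we call \emph{nodes}. The curve of $v$ is a connected subgraph $R_v$, and distinct $u,v$ are adjacent if and only if $R_u$ and $R_v$ share a node. Subdivide edges so that there are at least four nodes. Then add polygonal edges, but no nodes, until every face, including the outer one, is a triangle.

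Fix a node $o$ of $R_\rho$. For every node $p$, choose $v$ with $p\in R_v$ and put $Q_p:=P_v$. The union of the curves of $Q_p$ is connected, so it contains a walk $W_p$ from $o$ to $p$.

Suppose that the lemma fails. Then for every set $A$ of two or three nodes, the graph $G-N[\bigcup_{p\in A}Q_p]$ has a large component. Let $C_A$ be the union of the curves of this component. Then
\begin{enumerate}[label=(\roman*),nosep]
\item $C_A$ is a connected subgraph that shares no node with $W_p$ for any $p\in A$, and
\item $C_B\subseteq C_A$ whenever $A\subseteq B$.
\end{enumerate}
For an edge $pq$ of the triangulation, let $W_{pq}$ be the closed walk formed by $W_p$, the edge $pq$, and the reverse of $W_q$. Give this edge the label
\[
 \lambda(pq):=\omega(W_{pq},x),\qquad\text{where $x$ is a node of }C_{\{p,q\}} .
\]
By (i), the label is defined and does not depend on $x$.

Now consider a face with corners $p,q,s$, and take a node $x$ of $C_{\{p,q,s\}}$. By (i) it is not a corner, and by (ii) it can be used to compute all three labels. Together, the walks $W_{pq},W_{qs},W_{sp}$ traverse each of $W_p,W_q,W_s$ twice and the triangle $pqs$ once. Counting crossings with one generic ray from $x$, we get
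\[
 \lambda(pq)+\lambda(qs)+\lambda(sp)=\omega(pqs,x)=
 \begin{cases}
 0&\text{if the face is bounded,}\\
 1&\text{if it is the outer face,}
 \end{cases}
\]
where the second equality holds because the node $x$ does not lie in the face. Sum this over all faces. Each label occurs twice on the left, so $0=1$ in $\mathbb Z_2$, a contradiction.
\end{proof}

The three paths may be long, but after deleting some layers we need only short pieces of them.

\begin{lemma}\label{lem:sep}
Given an $n$-vertex string graph $G$ and an integer $r\geq 1$, we can find in polynomial time a balanced separator $Z\cup N[D]$ with $|Z|\leq n/r$ and $|D|\leq 3(r+1)$. In particular, if all degrees are at most $d$, where $d\geq1$, we can find a balanced separator of size $O(\sqrt{dn})$.
\end{lemma}

\begin{proof}
It is enough to separate a largest component, so let $G$ be connected. Choose a root, split $V(G)$ into \emph{layers} by distance from the root, and let $P_v$ be a shortest path from the root to $v$. By trying all triples, find a set $P=P_{v_1}\cup P_{v_2}\cup P_{v_3}$ as in Lemma~\ref{lem:paths}.

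For some $i$, the union $Z$ of the layers with index congruent to $i$ modulo $r$ has at most $n/r$ vertices. If $Z$ is a balanced separator, take $D=\emptyset$. Otherwise let $K$ be the large component of $G-Z$, and put $D:=P\cap N[K]$. The set $K$ lies within $r-1$ consecutive layers, so $N[K]$ lies within $r+1$. Each $P_v$ meets each layer at most once, so $|D|\leq 3(r+1)$. A large component of $G-(Z\cup N[D])$ would lie in $K\setminus N[D]=K\setminus N[P]$, contrary to the choice of $P$.

For the last statement we may assume $d\leq n$. With $r=\lceil\sqrt{n/d}\,\rceil$, the separator has at most $n/r+3(r+1)(d+1)=O(\sqrt{dn})$ vertices.
\end{proof}

\subsection{Algorithm}

Let $\opt(G,w)$ be the maximum weight of a homomorphism from $G$ to $H$, where $\max\emptyset=-\infty$. Put $w(uv,ab):=-\infty$ whenever $ab\notin E(H)$, so that we may maximize over all maps $V(G)\to V(H)$. The \emph{list} of a vertex $v$ is $L(v):=\{a : w(v,a)\neq-\infty\}$.

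The algorithm modifies the instance in only one way. To \emph{color $v$ with $a$}, delete $v$ and, for each neighbor $u$ of $v$ and each color $b$, add $w(uv,ab)$ to $w(u,b)$. If $w_{v,a}$ denotes the new weights, then
\begin{equation}\label{eq:branch}
 \opt(G,w)=\max_{a\in L(v)}\bigl(w(v,a)+\opt(G-v,w_{v,a})\bigr).
\end{equation}
No list grows in this operation, and the neighbors of $v$ lose all colors not adjacent to $a$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a)]
Let $d:=\lceil n^{1/3}\rceil$. This value stays fixed throughout. We compute $\opt(G,w)$ in two steps.

\smallskip\noindent\textbf{Step 1: reducing the degree.}
Choose a vertex $v$ with $|L(v)|\leq1$ or, if there is none, a vertex $v$ of degree greater than $d$. Branch on $v$ according to~\eqref{eq:branch}, and repeat in each branch as long as a vertex can be chosen. We obtain a search tree of depth at most $n$. At each leaf, either some list is empty and the optimum is $-\infty$, or all degrees are at most $d$.

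Call a branch $(v,a)$ \emph{heavy} if it shrinks the lists of more than $d/2$ neighbors of $v$. Of any two sibling branches $(v,a)$ and $(v,a')$, at least one is heavy. Indeed, since $|L(v)|\geq 2$, the choice of $v$ means that it has more than $d$ neighbors, each with at least two colors on its list. As $a$ and $a'$ have at most one common neighbor, each of these lists shrinks in at least one of the two branches.

It follows that a leaf is determined by the set of heavy branches $(v,a)$ on its path from the root: where two paths part, one takes a heavy branch, and the other colors the same vertex differently. The lists initially have total size at most $|H|n$, so a path has at most $2|H|n/d$ heavy branches. Thus the number of leaves is at most $(|H|n+1)^{2|H|n/d}$.

\smallskip\noindent\textbf{Step 2: divide and conquer.}
It remains to solve instances on induced subgraphs of $G$ with all degrees at most $d$. Find a balanced separator by Lemma~\ref{lem:sep}, and color its vertices in all possible ways using~\eqref{eq:branch}. In each case, solve the remaining components by recursive calls to Step~2 and add up their optima.

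Let $T(t)$ be the worst-case time of this procedure on at most $t$ vertices. There are $|H|^{O(\sqrt{dt})}$ colorings of the separator and at most $t$ components, so $T(t)\leq 2^{O(\sqrt{dt})}\,T(\lfloor t/2\rfloor)$, with $T(0)=O(1)$. The exponents are bounded by a geometric series, and hence $T(n)\leq 2^{O(\sqrt{dn})}$.

\smallskip
The total running time is $2^{O((n/d)\log n+\sqrt{dn})}=2^{O(n^{2/3}\log n)}$.
\end{proof}

Choosing $d=\lceil n^{1/3}\log^{2/3}n\rceil$ instead gives the slightly better bound $2^{O(n^{2/3}\log^{1/3}n)}$. On an arbitrary graph, the only thing that can fail is the search for three paths in Lemma~\ref{lem:sep}, and such a failure shows that the input is not a string graph.

\subsection{Hardness result}

Let $\alpha(F)$ denote the size of a largest independent set in a graph $F$.

\begin{lemma}\label{lem:hard}
Suppose that two distinct vertices of $H$ have two common neighbors. Given a simple graph $F$ with $n$ vertices, we can compute in polynomial time weights $w$ with values in $\{-1,0,1\}$ such that $\opt(K_{n,n},w)=\alpha(F)$.
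\end{lemma}

\begin{proof}
Take colors $a\neq a'$ and $b\neq b'$ with $ab,ab',a'b,a'b'\in E(H)$. The sets $\{a,a'\}$ and $\{b,b'\}$ may overlap. We may assume that
\begin{equation}\label{eq:loops}
 \text{if $a$ and $b$ both have loops, then $a=b$,}
\end{equation}
since otherwise we can use $(a,b,a,b)$ in place of $(a,a',b,b')$.

Let $V(F)=\{1,\dots,n\}$, and let $\{x_1,\dots,x_n\}$ and $\{y_1,\dots,y_n\}$ be the sides of $K_{n,n}$. Define
\[
 w(x_iy_i,ab):=1\ \text{ for all } i,\qquad
 w(x_iy_j,ab):=-1\ \text{ whenever } ij\in E(F),
\]
and set all other vertex and edge weights to $0$.

Given an independent set $I$ of $F$, map $(x_i,y_i)$ to $(a,b)$ if $i\in I$, and to $(a',b')$ if $i\notin I$. This is a homomorphism. The edges $ab'$ and $a'b$ differ from $ab$. So does $a'b'$, as otherwise $a'=b$ and $b'=a$, which makes $ab'$ and $a'b$ loops at the distinct vertices $a$ and $b$, against~\eqref{eq:loops}. Thus $x_iy_j$ is mapped to $ab$ exactly when $i,j\in I$, and the weight is $|I|$.

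Conversely, given a homomorphism $h$, let $I:=\{i : h(x_i)h(y_i)=ab\}$. For all $i,j\in I$, the edge $x_iy_j$ is mapped to $ab$ as well. Otherwise $a\neq b$ and the edges $x_iy_i$ and $x_jy_j$ are mapped onto $ab$ in opposite directions. Then $x_iy_j$ and $x_jy_i$ are mapped to loops, one at $a$ and one at $b$, against~\eqref{eq:loops}. Therefore
\[
 w(h)\leq |I|-|E(F[I])|\leq\alpha(F),
\]
because deleting one end of each edge of $F[I]$ leaves an independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
A homomorphism is a certificate, so \whom{} is in NP. A grid of $n$ horizontal and $n$ vertical segments has intersection graph $K_{n,n}$. Hence Lemma~\ref{lem:hard} reduces \is{} on $n$ vertices to \whom{} on $2n$ segments, with the same threshold. It remains to recall that \is{} is NP-hard~\cite{Karp}, and that solving it in time $2^{o(n)}$ on $n$-vertex graphs refutes the ETH~\cite{IPZ}.
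\end{proof}

Since $K_{n,n}$ has no induced path on four vertices, this also proves the lower bound of~\cite{OR} for $P_t$-free graphs, with $t=4$.

\section{Consequences for separators}

We record two statements that were not needed above. The first is Lemma~\ref{lem:sep} with $r=\lceil\sqrt n\,\rceil$, where a single vertex counts as a star. It settles the case of string graphs in a conjecture on star-based separators, see~\cite{BJL} and~\cite[Conjecture~2]{FKLL}.

\begin{corollary}\label{cor:stars}
Every $n$-vertex string graph has a balanced separator that is the union of $O(\sqrt n)$ stars, not necessarily induced. \qed
\end{corollary}

The second is the string separator theorem itself, which follows by measuring distances differently.

\begin{corollary}[Davies et al.~\cite{DRSW}]
A string graph with $m\geq1$ edges has a balanced separator with $O(\sqrt m)$ vertices.
\end{corollary}

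\begin{proof}
Let $r:=\lceil\sqrt m\,\rceil$. Put the at most $2r$ vertices of degree greater than $r$ into the separator. If anything remains, it suffices to separate a largest remaining component $G$. Give each vertex $v$ of $G$ the length $\ell(v):=|N_G[v]|\leq r+1$. As $G$ is connected, the lengths sum to $O(m)$. Fix a root, let $P_v$ be a path from the root to $v$ of minimum total vertex length $\delta(v)$, and put $I_v:=[\delta(v)-\ell(v),\delta(v)]$. Adjacent vertices have intersecting intervals, and the intervals along each $P_v$ are laid end to end.

Each $I_v$ contains $\ell(v)+1$ integers. So for some $i$, the set $Z$ of vertices whose interval contains an integer congruent to $i$ modulo $r$ has size $O(m/r)$. If $Z$ is not a balanced separator, define $P$, $K$, and $D$ as in the proof of Lemma~\ref{lem:sep}, so that $Z\cup N[D]$ is one. The intervals of $K$ lie in a window of length $r$, and hence those of $N[K]$ lie in a window of length $3r+2$. Thus $|N[D]|\leq\sum_{v\in D}\ell(v)\leq 3(3r+2)$.
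\end{proof}

\section{Further research directions}

The exponent $2/3$ arises because we first bound the degrees and then guess the color of every vertex of $N[D]$. Can one exploit the stars of Corollary~\ref{cor:stars} directly, and bring the exponent in Theorem~\ref{thm:main}\,(a) closer to $1/2$? Also, the parity count in Lemma~\ref{lem:paths} depends on having a drawing. It would be interesting to find an equally short argument for graphs that exclude a fixed induced minor.

\end{document}
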